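\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\toip}{\xrightarrow{p}}
\newcommand{\toas}{\xrightarrow{\rm a.s.}}
\newcommand{\tod}{\xrightarrow{\mathcal D}}
\newcommand{\lhat}{\hat\ell}
\newcommand{\by}{\bm y}
\newcommand{\one}{\bm 1}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}[1]{(\mathrm T_{#1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp tail conditions for the spiked eigenstructure of high-dimensional sample correlation matrices}
\author{Claude}
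\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Central limit theorems for the spiked eigenvalues of high-dimensional sample correlation matrices are known when the data have finite fourth moments. We determine exactly how heavy the noise can be. In the spiked model of Morales-Jimenez, Johnstone, McKay and Yang, their central limit theorem holds for a simple supercritical spike $\ell$ if and only if the noise satisfies $x^\alpha\Pr(|\eta_1|>x)\to0$, where $\alpha=3$ for $\ell<2$, $\alpha=8/3$ for $2\le\ell<3$, and $\alpha=5/2$ for $\ell\ge3$. No symmetry or regular variation is assumed. If the centering may be adjusted, the sharp exponent is $2+2/(\lfloor\ell\rfloor+1)$; the variance is unchanged, and we find the leading term of the adjustment. The latter condition also governs the eigenvectors, and an integral test characterizes almost sure convergence of the eigenvalue.
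\end{abstract}

\section{Introduction}

Principal component analysis is routinely applied to standardized data, that is, to the sample correlation matrix. Standardization removes the units of measurement. It also limits the influence of a single extreme observation, which matters in fields such as finance, where tails are heavy. When the number of variables $p$ is comparable to the sample size $n$, the usual framework for such an analysis is the spiked model of Johnstone (2001).

For sample covariance matrices, the limits and fluctuations of spiked eigenvalues and eigenvectors were found by Baik, Ben Arous and P\'ech\'e (2005), Baik and Silverstein (2006), Paul (2007) and Bai and Yao (2008). Fourth moments are natural there: without them, the largest noise eigenvalue is almost surely unbounded (Bai, Silverstein and Yin, 1988). For sample correlation matrices, Morales-Jimenez, Johnstone, McKay and Yang (2021), hereafter [MJMY], proved almost sure limits and central limit theorems (CLTs) under $4+\delta$ moments. Yin and Zhou (2024) treated a general bulk spectrum, with data that are linear in i.i.d.\ variables having four moments.

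Work on correlation matrices without a fourth moment has concentrated on the null model of independent coordinates. Heiny and Mikosch (2018) gave a criterion for convergence of the extreme eigenvalues in terms of self-normalized moments. For regularly varying tails, Li, Pan, Xie and Zhou (2024) showed that the usual CLT for linear spectral statistics holds exactly when the tail is $o(x^{-3})$. Closest to the present paper, Li, Lin, Liu, Xie and Zhao (2026) determined the first-order behaviour of the extreme null eigenvalues; see also Lin, Pan, Zhao and Zhou (2026) for the smallest one. They showed that outliers come from \emph{collisions}, in which $k$ variables are very large in the same observation. Such a collision acts as a spike of size up to $k$, and collisions of order $k$ disappear when the tail is $o(x^{-2-2/k})$.

This paper gives necessary and sufficient conditions on the noise for the spiked limit theorems of [MJMY]. There are two obstructions. First, a collision may overtake the spike. This is the mechanism of Li et al.\ (2026), and it accounts for the exponents $3$ and $8/3$. Second, the many collisions of order two displace the spike, even when they lie far below it. The displacement reaches the scale $n^{-1/2}$ at tail exponent $5/2$, whatever the size of a spike $\ell\ge4$. We show that nothing else goes wrong.

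\medskip
\emph{Technical contributions:} The main ingredients are an expansion of the mean resolvent of the noise matrix under finite variance alone (Proposition \ref{p:bias}), and a separation estimate (Proposition \ref{p:sep}). The latter covers integer spikes, for which the largest noise eigenvalue may have the same limit as the spike. The graph of large entries and the correlation matrix attached to a collision appear in Li et al.\ (2026), whose results overlap with the in-probability part of our Proposition \ref{p:norm}(i). We prove that bound by Gaussian comparison, because we also need it almost surely and after deleting rows. The reduction to an $m\times m$ matrix and the CLT for normalized quadratic forms are those of [MJMY].

\medskip
\textbf{Model M.} An observation consists of a signal $\xi\in\mathbb R^m$ and independent noise $\eta\in\mathbb R^p$. The signal has mean zero, $\E\|\xi\|^4<\infty$, and correlation matrix $\Gamma=P\diag(\ell_1,\dots,\ell_m)P^T$, where $P=[p_1,\dots,p_m]$ is orthogonal and $\ell_1\ge\dots\ge\ell_m>0$. Since correlations are scale invariant, we take $\E\xi_i^2=1$. The noise entries are i.i.d.\ from a fixed law with mean zero and variance one. \emph{No further noise moment is assumed.}

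The $n$ i.i.d.\ observations form the columns of $X$, with signal block $X_1$ and noise block $X_2=(x_{ij})$. As $n$ varies, these blocks are corners of fixed infinite arrays. The dimension $m$ is fixed, and $\gamma_n=p/n\to\gamma\in(0,\infty)$.

\medskip
\textbf{Notation.} The sample correlation matrix $R$ is the Gram matrix of the rows of $X$ after each is scaled to unit length. A zero row, which has exponentially small probability, is replaced by a uniformly chosen canonical vector. Let $\lhat_\nu$ and $\hat{\mathfrak p}_\nu$ be the $\nu$th largest eigenvalue of $R$ and its unit eigenvector. Let $\hat p_\nu$ consist of the first $m$ coordinates of $\hat{\mathfrak p}_\nu$, and put $a_\nu=\hat p_\nu/\|\hat p_\nu\|$, with the sign chosen so that $p_\nu^Ta_\nu\ge0$. The population eigenvector is $\mathfrak p_\nu=(p_\nu^T,0)^T$. For $\ell>1$, set
\[
\rho(\ell,\gamma)=\ell+\frac{\gamma\ell}{\ell-1},\qquad
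\rho_\nu=\rho(\ell_\nu,\gamma),\qquad \rho_{\nu n}=\rho(\ell_\nu,\gamma_n),\qquad
\dot\rho_\nu=1-\frac{\gamma}{(\ell_\nu-1)^2}.
\]
The limiting variances are expressed through $\Psi_{ij}=\xi_i\xi_j-\Gamma_{ij}(\xi_i^2+\xi_j^2)/2$ and $\zeta_i=p_i^T\Psi p_\nu$. In particular,
\begin{equation}\label{sigma}
\tilde\sigma_\nu^2=2\ell_\nu^2\dot\rho_\nu(1-\dot\rho_\nu)+\dot\rho_\nu^2\Var\zeta_\nu
\end{equation}
is the variance in [MJMY, Theorem 1], with its cumulant terms collected.

For the noise, write $\tau(x)=\Pr(|\eta_1|>x)$, and let $\T\alpha$ denote the condition
\[
x^\alpha\tau(x)\to0\qquad\text{as }x\to\infty.
\]
Let $\by_i=(y_{ij})_{j\le n}$ be the $i$th row of $X_2$ scaled to unit length, and put
\[
\beta_r=\E\sum_{j=1}^n y_{1j}^{2r},\qquad\beta=\beta_2,\qquad
k=\lfloor\ell_\nu\rfloor+1,\qquad h=k-1,\qquad\alpha_k=2+2/k .
\]
The $\beta_r$ depend on $n$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $n$, and $\one$ is the vector of ones.

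\section{Main results}

Our first result characterizes the noise laws for which the eigenvalue CLT of [MJMY] is valid.

\begin{theorem}\label{t:main}
Assume Model M, and let $\ell_\nu>1+\sqrt\gamma$ be simple. Then
\[
\sqrt n\,(\lhat_\nu-\rho_{\nu n})\tod N(0,\tilde\sigma_\nu^2)
\]
if and only if $\T\alpha$ holds with
\[
\alpha=\max\{\alpha_k,5/2\}=
\begin{cases}3,&\ell_\nu<2,\\ 8/3,&2\le\ell_\nu<3,\\ 5/2,&\ell_\nu\ge3.\end{cases}
\]
\end{theorem}

Thus three moments of the noise always suffice. The next result separates the two obstructions. For $\ell_\nu\ge4$, define
\begin{equation}\label{bn}
\mathsf b_n=\gamma^2\ell_\nu^2\sum_{r\ge2}\frac{\beta_r^2}{(\ell_\nu-1)^{2r+1}} .
\end{equation}
Since $\beta_r\le\beta$, this is of exact order $\beta^2$.

\begin{theorem}\label{t:general}
Assume Model M, and let $\ell_\nu>1+\sqrt\gamma$ be simple.
\begin{itemize}
\item[(i)] The following are equivalent:
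\begin{itemize}
\item[(a)] $\T{\alpha_k}$ holds;
\item[(b)] $\lhat_\nu\toip\rho_\nu$;
\item[(c)] $\sqrt n(\lhat_\nu-\rho^*_{\nu n})\tod N(0,\tilde\sigma_\nu^2)$ for some deterministic $\rho^*_{\nu n}\to\rho_\nu$.
\end{itemize}
\item[(ii)] When these hold,
\[
\rho^*_{\nu n}-\rho_{\nu n}=
\begin{cases}o(n^{-1/2}),&\ell_\nu<4,\\ \mathsf b_n+o(\mathsf b_n+n^{-1/2}),&\ell_\nu\ge4.\end{cases}
\]
\item[(iii)] $\lhat_\nu\toas\rho_\nu$ if and only if
\begin{equation}\label{integral}
\int_1^\infty x^{2k+1}\tau(x)^k\,dx<\infty .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{integral} is implied by $\E|\eta_1|^{\alpha_k}<\infty$. It implies $\T{\alpha_k}$, because $\tau$ is monotone.

The size of $\mathsf b_n$ has a simple interpretation. About $n\beta^2$ pairs of noise variables are strongly correlated through a single observation, and each pair alters the empirical spectral distribution by order $1/n$. Their total effect is $o(n^{-1/2})$ exactly under $\T{5/2}$. It is $o(n^{-1})$ exactly under $\T3$, in agreement with the threshold of Li et al.\ (2024). At exponent $5/2$ the effect appears as a shift of the limit law.

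\begin{corollary}\label{c:shift}
In the setting of Theorem \ref{t:general}, suppose that $\ell_\nu\ge4$ and $x^{5/2}\tau(x)\to\vartheta\in(0,\infty)$. Then $\sqrt n(\lhat_\nu-\rho_{\nu n})\tod N(\mathsf m,\tilde\sigma_\nu^2)$, where, with $\mathrm B$ the beta function,
\[
\mathsf m=\frac{25}{16}\,\vartheta^2\gamma^2\ell_\nu^2\sum_{r\ge2}\frac{\mathrm B(r-5/4,\,5/4)^2}{(\ell_\nu-1)^{2r+1}} .
\]
\end{corollary}

The shift depends on the unknown noise law. It is removed automatically by an estimator of the type studied by Bai and Ding (2012).

\begin{corollary}\label{c:est}
In the setting of Theorem \ref{t:general}, assume $\T{\alpha_k}$. Set $\lhat_i=0$ for $i>m+p$, and define $\tilde\ell_\nu$ by $1/\tilde\ell_\nu=n^{-1}\sum_{i=m+1}^n(\lhat_\nu-\lhat_i)^{-1}$. Then $\sqrt n(\tilde\ell_\nu-\ell_\nu)\tod N(0,\tilde\sigma_\nu^2/\dot\rho_\nu^2)$.
\end{corollary}

For the eigenvectors, the exponent $5/2$ plays no role.

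\begin{theorem}\label{t:vec}
Assume Model M, and let $\ell_\nu>1+\sqrt\gamma$ be simple.
\begin{itemize}
\item[(i)] $\langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle^2\toip\ell_\nu\dot\rho_\nu/\rho_\nu$ if and only if $\T{\alpha_k}$ holds.
\item[(ii)] Under $\T{\alpha_k}$, $\sqrt n(P^Ta_\nu-e_\nu)\tod N(0,\Sigma_\nu)$. The $\nu$th row and column of $\Sigma_\nu$ vanish, and for $i,j\ne\nu$,
\[
\Sigma_{\nu,ij}=\frac{(\dot\rho_\nu^{-1}-1)\ell_i\ell_\nu\delta_{ij}+\Cov(\zeta_i,\zeta_j)}{(\ell_\nu-\ell_i)(\ell_\nu-\ell_j)} .
\]
\end{itemize}
\end{theorem}

This covariance is again that of [MJMY]. As an illustration, take $m=10$ signal variables with common correlation $1/2$, so that $\ell_1=5.5$ and $k=6$. Let $\gamma=1$, and let the noise be Student with $d>2$ degrees of freedom. The usual CLT holds for $d>5/2$. For $7/3<d\le5/2$ it holds only after recentering, while the eigenvector results are unaffected. For $d\le7/3$, even $\lhat_1\toip\rho_1$ fails.

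We retain four moments for the signal, since they enter \eqref{sigma}. We do not treat a general bulk spectrum, and we do not describe the law of $\lhat_\nu$ when $\T{\alpha_k}$ fails.

\medskip
\emph{Outline for remainder of paper.} Section \ref{s:prelim} collects identities and standard tools. Section \ref{s:forms} states the required properties of quadratic forms and of the noise matrix. Sections \ref{s:val} and \ref{s:vec} derive the eigenvalue and eigenvector results, and Section \ref{s:noise} proves the properties of the noise matrix. The corollaries are proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

Let $U$ and $Y$ be $X_1$ and $X_2$ with rows scaled to unit length. Define
\[
C=Y^TY=\sum_{i=1}^p\by_i\by_i^T,\qquad G(z)=(zI-C)^{-1},\qquad M(z)=UG(z)U^T,
\]
and let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $C$. The nonzero eigenvalues of $R$ are those of $C+U^TU$. Write $\lambda_\nu(\cdot)$ for the $\nu$th largest eigenvalue. By Sylvester's law of inertia, for $t>\mu_1$,
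\begin{equation}\label{inertia}
\lambda_\nu(C+U^TU)-t\quad\text{and}\quad\lambda_\nu\big(U(tI-C)^{-1}U^T\big)-1\quad\text{have the same sign}.
\end{equation}
This holds for any symmetric $C$ and any $U$. By the Schur complement formula, the upper left $m\times m$ block of $(zI-R)^{-1}$ is $z^{-1}(I-M(z))^{-1}$. If $\lhat_\nu>\mu_1$, the noise part of $\hat{\mathfrak p}_\nu$ is $YG(\lhat_\nu)U^T\hat p_\nu$, and
\begin{equation}\label{vecid}
M(\lhat_\nu)a_\nu=a_\nu,\qquad\|\hat p_\nu\|^{-2}=\lhat_\nu\,a_\nu^TUG(\lhat_\nu)^2U^Ta_\nu .
\end{equation}

The empirical spectral distribution of $C$ converges weakly almost surely to the companion Marchenko--Pastur law $\sF_\gamma$; finite variance suffices (Jiang, 2004). This law is carried by $[0,b_\gamma]$, where $b_\gamma=(1+\sqrt\gamma)^2$. Its transform $g(z;\gamma)=\int(z-x)^{-1}\sF_\gamma(dx)$ satisfies
\begin{equation}\label{mp}
zg=1+\frac{\gamma g}{1-g},\qquad g(\rho(\ell,\gamma);\gamma)=\frac1\ell\quad(\ell>1+\sqrt\gamma),\qquad g'(\rho_\nu;\gamma)=-\frac1{\ell_\nu^2\dot\rho_\nu}.
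\end{equation}

We use three standard tools.

\medskip
\textbf{Efron--Stein inequalities.} If $F$ is a function of independent variables and $F_i$ does not depend on the $i$th of them, then $\Var F\le\sum_i\E|F-F_i|^2$. For vector-valued $F$,
\begin{equation}\label{es4}
\E\|F-\E F\|_4^2\le12\sum_i\E\|F-F_i\|_4^2 .
\end{equation}
Indeed, martingale differences satisfy $\E\|\sum d_i\|_4^2\le3\sum\E\|d_i\|_4^2$, by the $2$-uniform smoothness of $\ell^4$ (Ball, Carlen and Lieb, 1994).

\medskip
\textbf{Helffer--Sj\"ostrand formula.} Given $N$, each $f\in C_c^\infty(\mathbb R)$ has a smooth compactly supported extension $\tilde f$ to $\mathbb C$ with $|\bar\partial\tilde f(z)|\lesssim|\Im z|^N$, and
\begin{equation}\label{hs}
f(C)=-\frac1\pi\int\bar\partial\tilde f(z)\,G(z)\,d^2z
\end{equation}
(Davies, 1995). Hence $L^2$ bounds on $G(z)$ that are polynomial in $1/|\Im z|$ transfer to $f(C)$.

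\medskip
\textbf{Universality of the norm.} Fix $\delta\in(0,1/2)$. Let $A$ be a deterministic matrix with $n$ columns and $O(n)$ rows. Let $Z$, of the same size, have independent centered entries that are bounded by $2n^{-\delta}$ and have variances at most $2/n$. Let $Z'$ have independent centered Gaussian entries with the same variances. Corollary 2.7 of Brailovskaya and van Handel (2024), applied to the self-adjoint dilation, gives a constant $c$, independent of $A$, such that
\begin{equation}\label{bvh}
\Pr\big\{\|A+Z\|>\E\|A+Z'\|+c\,n^{-\delta/3}\log^2n\big\}\lesssim ne^{-\log^2n}.
\end{equation}

\section{Results on quadratic forms and the noise matrix}\label{s:forms}

\subsection{Quadratic forms with normalized entries}

\begin{lemma}\label{l:quad}
Let $\by=x/\|x\|$, where $x\in\mathbb R^n$ has i.i.d.\ entries with mean zero and variance one, and let $\beta=\E\|\by\|_4^4$. Let $A$ be a deterministic complex matrix with off-diagonal part $A^{\rm off}$, let $\bar a=n^{-1}\tr A$, and let $v\in\mathbb C^n$. Then
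\begin{itemize}
\item[(i)] $|\E\by^TA\by-\bar a|\lesssim\|A\|/n$;
\item[(ii)] $\E|\by^TA^{\rm off}\by|^2\lesssim\|A\|_F^2/n^2$ and $\E|\sum_jA_{jj}y_j^2-\bar a|^2\le(\beta/n)\sum_j|A_{jj}-\bar a|^2$;
\item[(iii)] $\E|v^T\by|^4\lesssim\beta\|v\|_4^4/n+\|v\|^4/n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Chernoff's bound for nonnegative summands gives $\Pr(\|x\|^2<n/2)\le e^{-cn}$. Hence $\E(\one^T\by)^2\lesssim1$. By exchangeability, $\E\by\by^T=n^{-1}I+O(n^{-2})(\one\one^T-I)$, which gives (i). The first part of (ii) follows from the same Chernoff bound and $\E|x^TA^{\rm off}x|^2\le2\|A\|_F^2$. The second expectation in (ii) equals $(\E y_1^4-\E y_1^2y_2^2)\sum_j|A_{jj}-\bar a|^2$. For (iii), take $A=vv^T$ in (ii).
\end{proof}

\begin{lemma}\label{l:tail}
We have $1/n\le\beta\to0$. For $2<\alpha<4$, $\T\alpha$ holds if and only if $\beta=o(n^{1-\alpha/2})$.
\end{lemma}

\begin{proof}
The bound $\beta\ge1/n$ is the Cauchy--Schwarz inequality. With $a=\sqrt{n/2}$, the Chernoff bound gives
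\[
\beta\le n\E\min(1,\eta_1^4/a^4)+ne^{-cn}=4na^{-4}\int_0^as^3\tau(s)\,ds+ne^{-cn}.
\]
This is $o(n^{1-\alpha/2})$ under $\T\alpha$ for $2\le\alpha<4$, and $\T2$ always holds. Conversely, $\sum_{j\ge2}x_{1j}^2\le2n$ with probability at least $1/2$. So for every $a>0$,
\begin{equation}\label{point}
\Pr\{y_{11}^2\ge a/(a+2)\}\ge\tfrac12\tau(\sqrt{an}).
\end{equation}
Thus $\beta\ge n\tau(\sqrt n)/18$, and monotonicity of $\tau$ completes the proof.
\end{proof}

\begin{lemma}\label{l:signal}
Assume Model M.
\begin{itemize}
\item[(i)] For bounded continuous $\varphi$, $U\varphi(C)U^T\toas(\int\varphi\,d\sF_\gamma)\Gamma$.
\item[(ii)] Let $B_n$ be real symmetric, independent of $X_1$, and uniformly bounded in norm. Suppose that $n^{-1}\tr B_n\toip b$, $n^{-1}\sum_jB_{n,jj}^2\toip b^2$ and $n^{-1}\tr B_n^2\toip\theta$, for constants $b$ and $\theta$. Then
$W_n=\sqrt n\{UB_nU^T-n^{-1}(\tr B_n)\Gamma\}\tod W$, a centered Gaussian matrix with
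\[
\Cov(W_{ij},W_{i'j'})=(\theta-b^2)(\Gamma_{ii'}\Gamma_{jj'}+\Gamma_{ij'}\Gamma_{ji'})+b^2\Cov(\Psi_{ij},\Psi_{i'j'}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $\xi$, these follow from Lemma 8 and Proposition 10 of [MJMY], respectively, together with the Marchenko--Pastur limit for (i). Those two results use the noise only through the independence of $B_n$ and $X_1$. In general, approximate $\xi$ in $L^4$ by bounded centered vectors $\xi'$ with unit variances that are functions of $\xi$. Part (i) follows because the sample variances converge and $n^{-1}\|X_1-X_1'\|_F^2\toas\E\|\xi-\xi'\|^2$.

For (ii), let $\Lambda_n$ be the diagonal part of $n^{-1/2}(X_1X_1^T-nI)$. Expanding the normalization gives
\[
W_n=n^{-1/2}\{X_1B_nX_1^T-(\tr B_n)\Gamma\}-\tfrac b2(\Lambda_n\Gamma+\Gamma\Lambda_n)+o_p(1).
\]
If $(u_j,v_j)$ are i.i.d.\ centered pairs independent of $B_n$, then $\Var(n^{-1/2}u^TB_nv\mid B_n)\lesssim\|u_1\|_{L^4}^2\|v_1\|_{L^4}^2$. The displayed terms are therefore continuous from $\xi\in L^4$ into $L^2$, uniformly in $n$. The limiting covariance is also continuous in $\xi\in L^4$, and (ii) follows.
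\end{proof}

\subsection{Spectral averages of the noise matrix}

The next two results require no tail condition.

\begin{proposition}\label{p:res}
For $f\in C_c^\infty(\mathbb R)$ and deterministic unit vectors $u,v\in\mathbb R^n$,
\begin{align}
\E\Big|u^Tf(C)v-u^Tv\int f\,d\sF_{\gamma_n}\Big|^2&\lesssim\beta+(\one^Tu)^2/n,\label{iso}\\
\Var\{n^{-1}\tr f(C)\}&\lesssim\beta/n,\label{var}\\
\Big|\E n^{-1}\tr f(C)-\int f\,d\sF_{\gamma_n}\Big|&\lesssim\beta^2+1/n.\label{mean}
\end{align}
The constants depend on $f$ only through its support and bounds on finitely many derivatives.
\end{proposition}

We now fix a cutoff below the spike. Put
\[
\ell_*=\begin{cases}\max\{1+\sqrt\gamma,\,h\},&\ell_\nu>h,\\ \max\{1+\sqrt\gamma,\,\sqrt{h^2-1}\},&\ell_\nu=h,\end{cases}
\qquad\epsilon=\frac{\rho_\nu-\rho(\ell_*,\gamma)}4>0 .
\]
Choose $\chi\in C_c^\infty(\mathbb R)$, with values in $[0,1]$, equal to one on $[-1,\rho_\nu-2\epsilon]$ and zero on $[\rho_\nu-\epsilon,\infty)$. For $|t-\rho_\nu|\le\epsilon/2$, define
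\[
f_t(x)=\frac{\chi(x)}{t-x},\qquad s_n(t)=\E n^{-1}\tr f_t(C).
\]

\begin{proposition}\label{p:bias}
If $\ell_\nu\ge4$, then $s_n(\rho_{\nu n})=1/\ell_\nu+\mathsf b_n/(\ell_\nu^2\dot\rho_\nu)+o(\beta^2+n^{-1/2})$.
\end{proposition}

\subsection{The largest noise eigenvalues}

When $h\ge2$, call $(\cS,j)$ a \emph{star} if $\cS$ is a set of $h$ noise rows and $|x_{ij}|>\sqrt n$ for all $i\in\cS$. Let $\mathcal D$ be the set of rows that belong to a star, and put $C_0=\sum_{i\notin\mathcal D}\by_i\by_i^T$.

\begin{proposition}\label{p:norm}
Assume $\T{\alpha_k}$, and fix $\ell>1$.
\begin{itemize}
\item[(i)] If $\ell\ge h$, then $\mu_1\le\rho(\ell,\gamma)+o_p(1)$. If also \eqref{integral} holds, then $\limsup\mu_1\le\rho(\ell,\gamma)$ almost surely.
\item[(ii)] If $h\ge2$ and $\ell\ge\sqrt{h^2-1}$, then $\|C_0\|\le\rho(\ell,\gamma)+o_p(1)$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p:sep}
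Assume $\T{\alpha_k}$. With probability tending to one, $\mu_1\le\rho_{\nu n}-n^{-1/7}$, and at most $n^{1/3}$ eigenvalues of $C$ exceed $\rho_\nu-3\epsilon$.
\end{proposition}

\section{Proofs of the eigenvalue results}\label{s:val}

\subsection{The centering}

By \eqref{mean}, applied to $f_t$ and $\partial_tf_t$, the functions $s_n$ and $s_n'$ converge uniformly to $g(\cdot;\gamma)$ and its derivative. For large $n$ there is thus a unique $\rho^*_{\nu n}$ with $s_n(\rho^*_{\nu n})=1/\ell_\nu$, and $\rho^*_{\nu n}\to\rho_\nu$. By \eqref{mp} and the mean value theorem,
\[
\rho^*_{\nu n}-\rho_{\nu n}=\{\ell_\nu^2\dot\rho_\nu+o(1)\}\{s_n(\rho_{\nu n})-1/\ell_\nu\}.
\]
Assume $\T{\alpha_k}$. If $\ell_\nu<4$, then $\alpha_k\ge5/2$, and Lemma \ref{l:tail} and \eqref{mean} make the right side $o(n^{-1/2})$. If $\ell_\nu\ge4$, we apply Proposition \ref{p:bias}. This gives the expansion in Theorem \ref{t:general}(ii) for our choice of centering. Any two centerings satisfying (c) differ by $o(n^{-1/2})$, so part (ii) follows once (c) is proved for this one. In both cases,
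\begin{equation}\label{onesided}
\rho^*_{\nu n}\ge\rho_{\nu n}-o(n^{-1/2}).
\end{equation}

\subsection{Eigenvalue fluctuations (Theorem \ref{t:general}, (a) implies (c))}\label{s:fluct}

Let $t=\rho^*_{\nu n}+x/\sqrt n$. All estimates below are uniform for $x$ in a compact set. Let $\Pi$ be the spectral projection of $C$ onto $(\rho_\nu-2\epsilon,\infty)$. By Proposition \ref{p:sep} and \eqref{onesided}, with probability tending to one we have $t>\mu_1$, $\operatorname{rank}\Pi\le n^{1/3}$, and
\begin{equation}\label{outlier}
0\preceq G(t)^j-f_t(C)^j\preceq(2n^{1/7})^j\,\Pi,\qquad j=1,2.
\end{equation}
Lemma \ref{l:quad}(i), applied to the rows of $U$ conditionally on $C$, gives $\tr U\Pi U^T=O_p(n^{-2/3})$. Since $2/3-1/7>1/2$, we obtain $M(t)=Uf_t(C)U^T+o_p(n^{-1/2})$.

Put $B_n=f_{\rho^*_{\nu n}}(C)$. By \eqref{var}, $n^{-1}\tr B_n=1/\ell_\nu+o_p(n^{-1/2})$. By \eqref{iso} with $u=v=e_j$, $n^{-1}\sum_jB_{n,jj}^2\toip\ell_\nu^{-2}$. By \eqref{mp}, $n^{-1}\tr B_n^2\toip1/(\ell_\nu^2\dot\rho_\nu)$. Hence Lemma \ref{l:signal}(ii) applies, with $b=1/\ell_\nu$ and $\theta=1/(\ell_\nu^2\dot\rho_\nu)$. Expand $f_t$ to first order in $t$, and apply Lemma \ref{l:signal}(i) to the derivative. This yields the key expansion
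\begin{equation}\label{key}
M(t)=\Big(\frac1{\ell_\nu}-\frac x{\ell_\nu^2\dot\rho_\nu\sqrt n}\Big)\Gamma+\frac{W_n}{\sqrt n}+o_p(n^{-1/2}).
\end{equation}
As $\ell_\nu$ is simple,
\[
\sqrt n\{\lambda_\nu(M(t))-1\}=p_\nu^TW_np_\nu-\frac x{\ell_\nu\dot\rho_\nu}+o_p(1).
\]
By \eqref{inertia}, $\sqrt n(\lhat_\nu-\rho^*_{\nu n})$ is tight. We may therefore take $t=\lhat_\nu$, which gives
\[
\sqrt n(\lhat_\nu-\rho^*_{\nu n})=\ell_\nu\dot\rho_\nu\,p_\nu^TW_np_\nu+o_p(1).
\]
The limit is centered Gaussian with variance $\ell_\nu^2\dot\rho_\nu^2\{2\ell_\nu^2(\theta-b^2)+b^2\Var\zeta_\nu\}=\tilde\sigma_\nu^2$. This proves (c), and (c) clearly implies (b).

\subsection{Almost sure convergence (Theorem \ref{t:general}(iii), sufficiency)}

Under \eqref{integral}, Proposition \ref{p:norm}(i) gives $\limsup\mu_1\le\rho_\nu$ almost surely. For fixed $t>\rho_\nu$, Lemma \ref{l:signal}(i) then gives $M(t)\toas g(t;\gamma)\Gamma$. Since $\ell_\nu g(t;\gamma)<1$, \eqref{inertia} shows that $\lhat_\nu<t$ eventually.

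For $b_\gamma<t<\rho_\nu$, define $\tilde C=\min(C,b_\gamma)\preceq C$ by functional calculus. Then $U(tI-\tilde C)^{-1}U^T\toas g(t;\gamma)\Gamma$, and $\ell_\nu g(t;\gamma)>1$. So $\lhat_\nu\ge\lambda_\nu(\tilde C+U^TU)>t$ eventually.

\subsection{Necessity of the tail conditions in Theorem \ref{t:general}}\label{s:nec}

Fix a small $\delta>0$. We use the noise rows with indices in $(\delta p,2\delta p]$ to produce a collision. Let $C'$ be the sum of $\by_i\by_i^T$ over $i>2\delta p$; its limiting aspect ratio is $\gamma'=(1-2\delta)\gamma$.

Say that row $i$ \emph{points at} $j$ if $y_{ij}^2\ge1-\delta$. A row points at no more than one column. By \eqref{point} with $a=2/\delta$, it points at a given column with probability $\pi\in[\tau(\sqrt{an})/2,\,1/n]$. Let $\mathcal A_n$ be the event that $k$ rows of the first group point at a common column. A given column receives at least $k$ rows with probability $\gtrsim(n\pi)^k$. Multinomial counts are negatively associated (Joag-Dev and Proschan, 1983), so $\Pr(\mathcal A_n^c)\le\{1-c(n\pi)^k\}^n$. Therefore
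\begin{equation}\label{collide}
\Pr(\mathcal A_n)\gtrsim\min\{1,\,n^{k+1}\tau(\sqrt{an})^k\}.
\end{equation}

On $\mathcal A_n$, let $j$ be the first such column, and let $V$ be $U$ with the extra row $\sqrt k\,e_j^T$. A row pointing at $j$ satisfies $\|\by_i\by_i^T-e_je_j^T\|\le\sqrt\delta$. With $\tilde C'=\min(C',b_{\gamma'})$, it follows that
\[
\lhat_\nu\ge\lambda_\nu(\tilde C'+V^TV)-k\sqrt\delta .
\]
Condition on the signal sequence. Almost surely, $UU^T\to\Gamma$, $\max_j\|Ue_j\|\to0$ and $U\one=o(\sqrt n)$. Hence $VV^T\to\operatorname{blkdiag}(\Gamma,k)$, uniformly in $j$. The $\nu$th eigenvalue of this limit is $\ell'=\min(\ell_{\nu-1},k)>\ell_\nu$, where $\ell_0=\infty$.

For $t>b_{\gamma'}$, the function $(t-\min(x,b_{\gamma'}))^{-1}$ is, up to an additive constant, a uniform limit on $[0,\infty)$ of functions in $C_c^\infty$. Since $C'$ is independent of $V$, \eqref{iso} gives
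\[
V(tI-\tilde C')^{-1}V^T\to g(t;\gamma')\operatorname{blkdiag}(\Gamma,k)
\]
in probability, conditionally on the signal and the first group, and uniformly in $j$. For small $\delta$, we can choose $t$ with $\rho_\nu+k\sqrt\delta<t<\rho(\ell',\gamma')$. By \eqref{inertia}, $\lambda_\nu(\tilde C'+V^TV)>t$ with conditional probability tending to one.

Put $\epsilon'=t-k\sqrt\delta-\rho_\nu>0$. For almost every signal sequence, we have found events $\mathcal B_n\subset\{\lhat_\nu>\rho_\nu+\epsilon'\}$ that depend only on the noise rows in $(\delta p,p]$, and whose conditional probabilities satisfy \eqref{collide} for large $n$.

If $\T{\alpha_k}$ fails, there are $x_r\to\infty$ with $\tau(x_r)\gtrsim x_r^{-\alpha_k}$. Along $n=\lfloor x_r^2/a\rfloor$, the right side of \eqref{collide} is bounded below. Fatou's lemma gives
\begin{equation}\label{escape}
\limsup_n\Pr(\lhat_\nu>\rho_\nu+\epsilon')>0 .
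\end{equation}
So (b) implies (a).

If \eqref{integral} fails, take $n=Q^r$ with an integer $Q>2/\delta$. By monotonicity of $\tau$, the right sides of \eqref{collide} have infinite sum over $r$. For large $r$ the events $\mathcal B_{Q^r}$ involve disjoint sets of rows, and so are conditionally independent. By the Borel--Cantelli lemma, almost surely $\lhat_\nu>\rho_\nu+\epsilon'$ infinitely often. Theorem \ref{t:general} is proved.

\subsection{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:general}(i), the stated CLT holds if and only if $\T{\alpha_k}$ holds and $\sqrt n(\rho^*_{\nu n}-\rho_{\nu n})\to0$. For $\ell_\nu<4$ the second requirement follows from the first, and $\alpha_k\ge5/2$. For $\ell_\nu\ge4$, Theorem \ref{t:general}(ii) shows that it is equivalent to $\sqrt n\,\beta^2\to0$. By Lemma \ref{l:tail}, this is $\T{5/2}$. \qed

\section{Proofs of the eigenvector results}\label{s:vec}

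\subsection{Limit and fluctuations under $\T{\alpha_k}$}

Take $t=\lhat_\nu$ in \eqref{key}. By \eqref{inertia} and \eqref{vecid}, $a_\nu$ is the $\nu$th eigenvector of $M(\lhat_\nu)$. First-order perturbation theory for a simple eigenvalue gives $p_\nu^Ta_\nu=1+O_p(n^{-1})$ and
\[
\sqrt n\,p_i^Ta_\nu=\frac{\ell_\nu}{\ell_\nu-\ell_i}\,p_i^TW_np_\nu+o_p(1),\qquad i\ne\nu .
\]
By Lemma \ref{l:signal}(ii), for $i,j\ne\nu$,
\[
\ell_\nu^2\Cov(p_i^TWp_\nu,\,p_j^TWp_\nu)=(\dot\rho_\nu^{-1}-1)\ell_i\ell_\nu\delta_{ij}+\Cov(\zeta_i,\zeta_j).
\]
This proves Theorem \ref{t:vec}(ii).

Next, \eqref{outlier} with $j=2$ and Lemma \ref{l:signal}(i) give $UG(\lhat_\nu)^2U^T\toip\Gamma/(\ell_\nu^2\dot\rho_\nu)$. By \eqref{vecid}, $\|\hat p_\nu\|^2\toip\ell_\nu\dot\rho_\nu/\rho_\nu$. Since $a_\nu\toip p_\nu$, the sufficiency in Theorem \ref{t:vec}(i) follows.

\subsection{Necessity in Theorem \ref{t:vec}(i)}

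Let $\varrho_n=\sum_i\langle\hat{\mathfrak p}_i,\mathfrak p_\nu\rangle^2\delta_{\lhat_i}$. For nonreal $z$, Lemma \ref{l:signal}(i) gives
\[
\int\frac{\varrho_n(dx)}{z-x}=z^{-1}p_\nu^T(I-M(z))^{-1}p_\nu\toas\frac1{z\{1-\ell_\nu g(z;\gamma)\}} .
\]
The limit is the transform of a probability measure, and it is real and analytic on $(\rho_\nu,\infty)$. Hence $\varrho_n([\rho_\nu+\epsilon',\infty))\toas0$. On the event in \eqref{escape}, this mass is at least $\langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle^2$. So if $\T{\alpha_k}$ fails, the overlap cannot converge in probability to a positive constant. \qed

\section{Proofs of the properties of the noise matrix}\label{s:noise}

\subsection{Proof of Proposition \ref{p:res}}

By \eqref{hs}, it suffices to prove the three bounds with $G=G(z)$ in place of $f(C)$, for $z$ in a bounded set. We may allow a factor $K$ of the form $c|\Im z|^{-c}$, which can change from line to line. By conjugation, assume $\Im z>0$. Write
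\[
g=g(z;\gamma_n),\qquad s=\E n^{-1}\tr G,\qquad G_i=(zI-C+\by_i\by_i^T)^{-1},\qquad q_i=\by_i^TG_i\by_i .
\]
If $q=\int(z-x)^{-1}\mu(dx)$ for a probability measure $\mu$ on $[0,\infty)$, then $\Im(zq)\le0$, and hence $|1-q|\ge\Im z/|z|$. This applies to $q_i$, $n^{-1}\tr G_i$, $s$ and $g$. We also use the identity
\begin{equation}\label{sm}
G-G_i=\frac{G_i\by_i\by_i^TG_i}{1-q_i}.
\end{equation}

\textbf{Variances.} By Efron--Stein, \eqref{sm}, Cauchy--Schwarz and Lemma \ref{l:quad}(iii),
\begin{equation}\label{varG}
\Var(u^TGv)\le Kp\,\E|u^TG_1\by_1|^2|v^TG_1\by_1|^2\le K\beta .
\end{equation}
Next, $\tr G-\tr G_i=\by_i^TG_i^2\by_i/(1-q_i)$. By Lemma \ref{l:quad}(ii), this differs from $n^{-1}\tr G_i^2/(1-n^{-1}\tr G_i)$ by at most $K\sqrt\beta$ in $L^2$. The latter quantity does not depend on $\by_i$, so Efron--Stein gives $\Var(n^{-1}\tr G)\le K\beta/n$.

\medskip
\textbf{Mean.} The diagonal entries of $G_1$ have a common mean. Lemma \ref{l:quad} and the variance bounds therefore give
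\begin{equation}\label{q}
|\E q_1-s|\le K/n,\qquad\E|q_1-s|^2\le K\{1/n+\beta\Var((G_1)_{11})\}\le K(\beta^2+1/n).
\end{equation}
Taking traces in $zG=I+CG$ yields $zs=1+\gamma_n\E\{q_1/(1-q_1)\}$. Define $\Phi(x)=zx-1-\gamma_nx/(1-x)$. Then
\begin{equation}\label{Phi}
\Phi(s)=\frac{\gamma_n}{(1-s)^2}\,\E\Big\{q_1-s+\frac{(q_1-s)^2}{1-q_1}\Big\},
\end{equation}
so $|\Phi(s)|\le K(\beta^2+1/n)$. By \eqref{mp},
\[
(1-s)\Phi(s)=-z(s-g)\{s-1/(zg)\}.
\]
Here $\Im\{1/(zg)\}\ge0$. Also $-\Im s\ge\Im z/(|z|+\gamma_n)^2$, by Jensen's inequality and $\tr C=p$. Hence $|s-g|\le K(\beta^2+1/n)$.

Finally, by exchangeability, the off-diagonal entries of $\E G$ share a common value. This value is $O(K/n)$, because $\|\E G\|\le K$. Thus $|u^T(\E G-sI)v|\le K(1/n+|\one^Tu|/\sqrt n)$. Together with \eqref{varG} and the bound on $s-g$, this proves \eqref{iso}. \qed

\medskip
Deleting a bounded number of rows changes $\gamma_n$ by $O(1/n)$, and so affects none of these estimates.

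\subsection{Proof of Proposition \ref{p:bias}}

We keep the notation above, and put
\[
w=\frac g{1-g},\qquad\varkappa=\frac{g^2}{1-g},\qquad\sS_i=\sum_jy_{1j}^2y_{ij}^2,\qquad\sS=\sS_2\in[0,1].
\]
Note that $\E(\sS\mid\by_1)=1/n$. In the expansion of $\sS^r$, the terms with a single index have expectation $\beta_r^2/n$. The others total at most $\binom r2\sum_{j\ne l}y_{1j}^2y_{1l}^2y_{2j}^2y_{2l}^2$, and $\E y_{11}^2y_{12}^2\le1/\{n(n-1)\}$. Hence
\begin{equation}\label{Sr}
n\E\sS^r=\beta_r^2+O(r^2/n),\qquad r\ge2 .
\end{equation}
We first show that, for each fixed nonreal $z$,
\begin{equation}\label{Delta}
s-g=\Delta_n(z)+o(\beta^2+n^{-1/2}),\qquad
\Delta_n(z)=\frac{\gamma_n^2w^5}{1-\gamma_nw^2}\;n\E\frac{\sS^2}{1-w^2\sS}.
\end{equation}
Since $w$ is not real, the denominators are bounded away from zero. For those $n$ with $\beta^2<n^{-3/4}$, both $s-g$ and $\Delta_n$ are $O(n^{-3/4})$. We may thus assume $\beta^2\ge n^{-3/4}$, so that $1/n=o(\beta^2)$.

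\medskip
\textbf{Columns of the resolvent.} By \eqref{es4}, \eqref{sm} and exchangeability of the columns,
\[
\E\|Ge_1-\E Ge_1\|_4^2\lesssim p\,\E|(G_1\by_1)_1|^2\|G_1\by_1\|_4^2
=\gamma_n\E\|G_1\by_1\|^2\|G_1\by_1\|_4^2\lesssim\sqrt\beta .
\]
The last step uses Lemma \ref{l:quad}(iii). Also $\|\E Ge_1-ge_1\|_4\to0$. These vectors are bounded, so $\E\|(G-gI)e_1\|_4^4\to0$, and the same holds for $G_1$. For $\mathsf r=(G_1-gI)\by_1$, Lemma \ref{l:quad}(iii) now gives $\E\|\mathsf r\|_4^4=o(\beta)$.

\medskip
\textbf{Linearization of $q_1$.} By Efron--Stein, \eqref{sm}, exchangeability and \eqref{q},
\begin{align*}
\Var\Big(G_{11}-\varkappa\sum_iy_{i1}^2\Big)
&\le\gamma_n\E\sum_j\Big|\frac{(gy_{1j}+\mathsf r_j)^2}{1-q_1}-\varkappa y_{1j}^2\Big|^2\\
&\lesssim\E|q_1-g|^2+\E\|\by_1\|_4^2\|\mathsf r\|_4^2+\E\|\mathsf r\|_4^4=o(\beta).
\end{align*}
Applied to the rows $2,\dots,p$, this shows that the variables $H_j=(G_1)_{jj}-\varkappa\sum_{i\ge2}y_{ij}^2$ have variance $o(\beta)$. They have a common mean, and their average is $n^{-1}\tr G_1-\varkappa(p-1)/n$. Moreover,
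\[
q_1-\varkappa\sum_{i\ge2}\sS_i=\sum_jH_jy_{1j}^2+\by_1^TG_1^{\rm off}\by_1 .
\]
Lemma \ref{l:quad}(ii), together with $\E|n^{-1}\tr G_1-g|^2=o(\beta^2)$, therefore gives
\begin{equation}\label{lin}
\E\Big|q_1-g-\varkappa\sum_{i\ge2}\omega_i\Big|^2=o(\beta^2),\qquad\omega_i=\sS_i-1/n .
\end{equation}
Given $\by_1$, the $\omega_i$ are i.i.d.\ and centered, with variance at most $\beta\|\by_1\|_4^4/n$, again by Lemma \ref{l:quad}(ii). In particular, $\E(\sum\omega_i)^2\lesssim\beta^2$.

\medskip
\textbf{The nonlinear term.} The values of $q_1-g$ and the segment $\varkappa[0,1]$ are bounded, and they stay away from $1-g$. Choose $\psi\in C_c^\infty(\mathbb C)$, with derivatives bounded uniformly in $n$, that equals $x^2/(1-g-x)$ on a neighbourhood of these sets. Then $|\psi(a+b)-\psi(a)|\lesssim|a||b|+|b|^2$. For real $x$, put $\psi_0(x)=\psi(\varkappa x)$. From $s-g=O(\beta^2)$ and \eqref{lin},
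\[
\E\frac{(q_1-s)^2}{1-q_1}=\E\psi(q_1-g)+o(\beta^2)=\E\psi_0\Big(\sum_{i\ge2}\omega_i\Big)+o(\beta^2).
\]
Since $\psi_0(0)=\psi_0'(0)=0$, Taylor's formula in each of two variables gives
\[
|\psi_0(a+b)-\psi_0(a)-\psi_0(b)-a\psi_0'(b)-b\psi_0'(a)+ab\psi_0''(0)|\lesssim a^2b^2 .
\]
Apply this to successive partial sums of the $\omega_i$, conditionally on $\by_1$. The three mixed terms have mean zero, so
\[
\Big|\E\psi_0\Big(\sum\omega_i\Big)-(p-1)\E\psi_0(\omega_2)\Big|\lesssim\beta^2\E\|\by_1\|_4^8\le\beta^3 .
\]
Also $\E\psi_0(\omega_2)=\E\psi_0(\sS)+O(n^{-2})$, and $\psi_0(\sS)=(1-g)w^4\sS^2/(1-w^2\sS)$. Insert these estimates in \eqref{Phi}. Since $\Phi(g)=0$ and $\Phi'(g)=(1-\gamma_nw^2)/g$, we obtain \eqref{Delta}.

\medskip
\textbf{Passage to the real axis.} Differentiating \eqref{mp} gives $(1-\gamma_nw^2)g'=-g^2$, so $1-\gamma_nw^2\ne0$ off $[0,b_{\gamma_n}]$. For $z<0$ we have $w\in(-1,0)$. For real $z>\rho_\nu-3\epsilon$ and large $n$, we have $w=1/(\ell-1)$ with $\ell>\ell_*>2$. Hence $\Delta_n$ is analytic off $[0,\rho_\nu-3\epsilon]$ and vanishes at infinity. By \eqref{Sr}, it is $O(\beta^2+1/n)$ on compact subsets of this domain.

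Let $t=\rho_{\nu n}$, and use $\tilde f_t(z)=\tilde\chi(z)/(t-z)$ in \eqref{hs}. The extension $\tilde\chi$ can be taken equal to one near $[0,\rho_\nu-3\epsilon]$ and zero for $\Re z\ge\rho_\nu-\epsilon$. We have $|s-g|\le K(\beta^2+1/n)$, so \eqref{Delta} and dominated convergence give
\[
s_n(t)-\frac1{\ell_\nu}=-\frac1\pi\int\frac{\bar\partial\tilde\chi(z)\,\Delta_n(z)}{t-z}\,d^2z+o(\beta^2+n^{-1/2})
=\Delta_n(t)+o(\beta^2+n^{-1/2}).
\]
The last equality is the Cauchy--Pompeiu formula for $(1-\tilde\chi)\Delta_n$. At $t$ we have $w=1/(\ell_\nu-1)\le1/3$. Expanding $(1-w^2\sS)^{-1}$ in a geometric series and using \eqref{Sr} completes the proof. \qed

\subsection{Proof of Proposition \ref{p:norm}}

Put $L=n^{1/2-1/(6k)}$. Call an entry \emph{long} if $|x_{ij}|>L$, and \emph{large} if $|x_{ij}|>\delta_n\sqrt n$. Here $\delta_n\to0$ slowly, with $L/\sqrt n\le\delta_n<1$. Regard the large entries as the edges of a bipartite graph on rows and columns. Let $\mathcal E$ be the event that every component of this graph has at most $h$ edges.

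A connected graph with $k$ edges has at most $k+1$ vertices. Hence $\Pr(\mathcal E^c)\lesssim n^{k+1}\tau(\delta_n\sqrt n)^k$, which tends to zero by $\T{\alpha_k}$ if $\delta_n$ decreases slowly enough. Under \eqref{integral}, the series $\sum_r2^{r(k+1)}\tau(\delta2^{r/2})^k$ converges for every $\delta>0$. Taking a union bound in one corner of the array for each dyadic block of $n$, we can then choose $\delta_n$ so that almost surely $\mathcal E$ holds eventually. All other exceptional events in this proof have summable probabilities.

\medskip
\textbf{Removal of the long entries.} Since $\alpha_k\le3$, we have $n\tau(L)=o(n^{-1/(2k)})$. So we may assume that each row and column has fewer than $6k$ long entries, and that there are at most $n^{1-1/(2k)}$ in all.

Following the resampling idea of Lee and Yin (2014), form $X^\circ$ by replacing each long entry with an independent copy of $\eta_1$ conditioned on $|\eta_1|\le L$. The entries of $X^\circ$ are i.i.d.\ and independent of the $\sigma$-field $\mathcal G$ generated by the positions and values of the long entries. Their variance tends to one, and their mean is $O(L^{1-\alpha_k})=o(n^{-1/2})$.

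Let $X^{\rm lg}$ be the matrix that retains only the large entries. The matrix $X_2-X^\circ-X^{\rm lg}$ has boundedly many nonzero entries in each row and column, each at most $2\delta_n\sqrt n$ in size. Its norm is therefore $o(\sqrt n)$. By Bernstein's inequality, all rows of $X^\circ$ have squared length $n(1+o(1))$. Define
\[
D=\diag\big\{(1+\|X^{\rm lg}_{i\cdot}\|^2/n)^{-1/2}\big\},\qquad A=DX^{\rm lg}/\sqrt n,\qquad Z=(X^\circ-\E X^\circ)/\sqrt n .
\]
Then $Y=(I+o(1))(A+DZ+o(1))$ in operator norm, where the first factor is diagonal. This remains true on any $\mathcal G$-measurable subset of the rows. We use all rows for (i), and the rows outside $\mathcal D$ for (ii).

\medskip
\textbf{The correlation matrix of the collisions.} The matrix $\Omega=AA^T+D^2$ is positive semidefinite with unit diagonal. It is block diagonal along the components of the graph. On $\mathcal E$ each block has order at most $h$, so $\|\Omega\|\le h$.

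For $h\ge2$, a component with $h$ rows and at most $h$ edges has exactly one column. If it survives the deletion of $\mathcal D$, one of its entries is at most $\sqrt n$ in size, and the corresponding entry of $A$ has square at most $1/2$. The squared Frobenius norm of the block is then at most $h^2-1$. Smaller blocks have norm at most $h-1$. Thus $\|\Omega\|\le\ell$ in both (i) and (ii).

\medskip
\textbf{Gaussian comparison.} Condition on $\mathcal G$. By \eqref{bvh}, it suffices to bound $\E\|A+D\Xi/\sqrt n\|$, where $\Xi$ has i.i.d.\ standard Gaussian entries. Let $\mathsf g$ and $\mathsf h$ be independent standard Gaussian vectors. As in Gordon (1985), compare the processes
\[
(Du)^T\Xi v\qquad\text{and}\qquad\|Du\|\,\mathsf h^Tv+\mathsf g^TDu,
\]
indexed by unit vectors $u,v$. With $a=Du$ and $a'=Du'$, the mean square increment of the second exceeds that of the first by
\[
(\|a\|-\|a'\|)^2+2(\|a\|\|a'\|-a^Ta')(1-v^Tv')\ge0 .
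\]
The Sudakov--Fernique inequality, which allows a common mean function (Adler and Taylor, 2007, Theorem 2.2.3), gives
\[
\E\|A+D\Xi/\sqrt n\|\le\E\max_{u,v}\big\{u^TAv+n^{-1/2}(\|Du\|\,\mathsf h^Tv+\mathsf g^TDu)\big\}.
\]
Let $\mathcal I$ and $\mathcal J$ be the sets of rows and columns that contain large entries. Both have size $o(n)$, so the corresponding coordinates of $\mathsf g$ and $\mathsf h$ contribute $o(1)$. Write $\sigma=\|u_{\mathcal I^c}\|$. Up to $o(1)$, the right side is at most
\begin{align*}
\max_{u,v}\big\{u^TAv+\|Du\|\|v_{\mathcal J^c}\|+\sqrt\gamma\,\sigma\big\}
&\le\max_u\big\{(u^T\Omega u)^{1/2}+\sqrt\gamma\,\sigma\big\}\\
&\le\max_{0\le\sigma\le1}\big\{(\ell-(\ell-1)\sigma^2)^{1/2}+\sqrt\gamma\,\sigma\big\}.
\end{align*}
The first step uses that $A$ vanishes outside the columns $\mathcal J$. The second uses that $\Omega$ acts as the identity on $\mathcal I^c$. By Cauchy--Schwarz, the last maximum is at most $\{\ell(1+\gamma/(\ell-1))\}^{1/2}=\rho(\ell,\gamma)^{1/2}$. \qed

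\subsection{Proof of Proposition \ref{p:sep}}

If $\ell_\nu>h$, the result is immediate from Proposition \ref{p:norm}(i) with $\ell=\ell_*$. Suppose that $\ell_\nu=h$. Then $h\ge2$, $1/k\le1/3$ and $h\alpha_k\ge16/3$.

Define the \emph{height} of a star $(\cS,j)$ as $\varsigma=\min_{i\in\cS}|x_{ij}|/\sqrt n$. Uniformly in $\sigma\ge1$,
\begin{equation}\label{count}
\E\#\{\text{stars with }\varsigma>\sigma\}\le n\{p\,\tau(\sigma\sqrt n)\}^h=o(n^{1/k})\,\sigma^{-16/3}.
\end{equation}
So $\E\sum_{\rm stars}\varsigma^4=o(n^{1/k})$. Moreover, with probability tending to one, $|\mathcal D|\le n^{1/3}$ and every star has $\varsigma^2\le n^{1/8}$. Proposition \ref{p:norm}(ii) gives $\|C_0\|\le\rho_\nu-3\epsilon$ with probability tending to one. Since $C-C_0$ has rank at most $|\mathcal D|$, the second assertion follows.

Put $t=\rho_{\nu n}-n^{-1/7}$ and $g_*=g(t;\gamma_n)=1/h+O(n^{-1/7})$. Write $Y_{\cS}$ for the submatrix of $Y$ with rows in $\cS$. By \eqref{inertia}, it remains to prove that, with probability tending to one,
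\begin{equation}\label{goal}
\|Y_{\mathcal D}f_t(C_0)Y_{\mathcal D}^T\|<1 .
\end{equation}

\textbf{Decoupling.} For a set $\cS$ of $h$ or $2h$ rows, let $C^{\cS}$ and $C_0^{\cS}$ be the matrices $C$ and $C_0$ constructed from the rows outside $\cS$. Put $F^{\cS}=f_t(C_0^{\cS})$. This matrix is independent of the rows in $\cS$, and its law is invariant under conjugation by permutation matrices. On $\mathcal E$, distinct stars are distinct components of the graph. Hence $f_t(C_0)=F^{\cS}$ whenever $\cS$ is the row set of one star or of two.

If a random matrix $B\succeq0$ has this invariance, then $\E B$ is a combination of $I$ and $\one\one^T$. For a unit vector $u$, it follows that
\begin{equation}\label{exch}
\E u^TBu\lesssim n^{-1}\{1+(\one^Tu)^2\}\,\E\tr B .
\end{equation}
The resolvents of $C^{\cS}$ and $C_0^{\cS}$ differ by a matrix of rank at most $|\mathcal D|$. By \eqref{hs} and \eqref{count}, $\E\|f_t(C^{\cS})-F^{\cS}\|_F^2\lesssim n^{1/k}$. Apply \eqref{exch} to the square of this difference, and \eqref{iso} to $f_t(C^{\cS})$. Since $\beta=o(n^{-1/k})$, we obtain
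\begin{equation}\label{cleaniso}
\E|u^T(F^{\cS}-g_*I)v|^2\lesssim n^{-1/k}\{1+(\one^Tu)^2\}
\end{equation}
for unit vectors $u,v$. Finally, if $|x_{ij}|>\sqrt n$, then $|\one^T\by_i|\le1+n^{-1/2}|\sum_{l\ne j}x_{il}|$. On this event, therefore,
\begin{equation}\label{rowsum}
\E\{(\one^T\by_i)^2\mid x_{ij}\}\le4 .
\end{equation}

\textbf{Diagonal blocks.} Fix $(\cS,j)$, and condition on values $(x_{ij})_{i\in\cS}$ that make it a star of height $\varsigma$. For $i\in\cS$, write $\by_i=y_{ij}e_j+b_i\bm v_i$, where $b_i\ge0$ and $\bm v_i\perp e_j$ is a unit vector. Let $i$ attain the height, and let $i'$ be another row of $\cS$. Lemma \ref{l:quad}(i) and the Chernoff bound show that, except with probability $O(1/n)$, we have $|\bm v_i^T\bm v_{i'}|\le1/2$ and $\sum_{l\ne j}x_{il}^2\ge n/2$. In that case $b_i^2\ge1/(3\varsigma^2)$, and
\[
|\by_i^T\by_{i'}|\le1-\tfrac12(b_i^2+b_{i'}^2)+\tfrac12b_ib_{i'}\le1-\frac1{12\varsigma^2}.
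\]
Bounding the operator norm by the Frobenius norm gives $\|Y_{\cS}Y_{\cS}^T\|\le h-1/(12h\varsigma^2)$.

By \eqref{cleaniso}, \eqref{rowsum} and Chebyshev's inequality, $\|Y_{\cS}(F^{\cS}-g_*I)Y_{\cS}^T\|\le g_*/(24h\varsigma^2)$, except with conditional probability $O(n^{-1/k}\varsigma^4)$. By \eqref{count}, the expected number of stars for which either estimate fails tends to zero. So, with probability tending to one, every star satisfies
\begin{equation}\label{block}
\|Y_{\cS}f_t(C_0)Y_{\cS}^T\|\le g_*\Big(h-\frac{n^{-1/8}}{24h}\Big)\le1-c\,n^{-1/8}
\end{equation}
for a constant $c>0$.

\medskip
\textbf{Off-diagonal blocks.} For disjoint $h$-sets $\cS$ and $\cS'$, let
\[
B=\#\{j':(\cS',j')\text{ is a star}\}\;F^{\cS\cup\cS'}Y_{\cS'}^TY_{\cS'}F^{\cS\cup\cS'} .
\]
This matrix is positive semidefinite, invariant in law under permutations, and independent of the rows in $\cS$. Also $\E\tr B\lesssim n\tau(\sqrt n)^h$. By \eqref{exch} and \eqref{rowsum},
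\[
\E\big[\bm 1\{(\cS,j)\text{ is a star}\}\tr Y_{\cS}BY_{\cS}^T\big]\lesssim\tau(\sqrt n)^{2h}.
\]
Sum over $\cS$, $\cS'$ and $j$. On $\mathcal E$, the off-diagonal blocks of the matrix in \eqref{goal} thus have total squared Frobenius norm with expectation
\[
\lesssim n\{p\,\tau(\sqrt n)\}^{2h}=o(n^{2/k-1})=o(n^{-1/3}).
\]
Their operator norm is therefore $o_p(n^{-1/6})$. Together with \eqref{block}, this proves \eqref{goal}. \qed

\appendix
\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{c:shift}}

Since $k\ge5$, condition $\T{\alpha_k}$ holds. Let $V=\sum_{j\ge2}x_{1j}^2$ and $\varphi_r(u)=\{u/(1+u)\}^r$. Up to an exponentially small error,
\[
\beta_r=n\,\E\Big[\bm 1\{V\ge n/2\}\int_0^\infty\varphi_r'(u)\,\tau(\sqrt{uV})\,du\Big].
\]
We have $V/n\toip1$ and $\tau(x)\lesssim x^{-5/2}$. By dominated convergence,
\[
n^{1/4}\beta_r\to\vartheta\int_0^\infty\varphi_r'(u)u^{-5/4}\,du=\tfrac54\,\vartheta\,\mathrm B(r-\tfrac54,\tfrac54).
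\]
As $\beta_r\le\beta$, we may pass to the limit termwise in \eqref{bn}. Thus $\sqrt n\,\mathsf b_n\to\mathsf m$, and Theorem \ref{t:general} gives the result.

\subsection{Proof of Corollary \ref{c:est}}

For $m<i\le n$, interlacing gives $\mu_i\le\lhat_i\le\mu_{i-m}$. On the event $\lhat_\nu>\mu_1$, it follows that
\[
|1/\tilde\ell_\nu-n^{-1}\tr G(\lhat_\nu)|\le\frac m{n(\lhat_\nu-\mu_1)}=O_p(n^{-6/7}).
\]
By \eqref{outlier}, \eqref{var} and the expansion of $f_t$ used in Section \ref{s:fluct},
\[
n^{-1}\tr G(\lhat_\nu)=\frac1{\ell_\nu}-\frac{\lhat_\nu-\rho^*_{\nu n}}{\ell_\nu^2\dot\rho_\nu}+o_p(n^{-1/2}).
\]
Hence $\tilde\ell_\nu-\ell_\nu=(\lhat_\nu-\rho^*_{\nu n})/\dot\rho_\nu+o_p(n^{-1/2})$, and Theorem \ref{t:general} applies.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt}
\item Adler, R. J. and Taylor, J. E. (2007). \emph{Random Fields and Geometry}. Springer.
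\item Bai, Z. D. and Ding, X. (2012). Estimation of spiked eigenvalues in spiked models. \emph{Random Matrices Theory Appl.} 1, 1150011.
\item Bai, Z. D., Silverstein, J. W. and Yin, Y. Q. (1988). A note on the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} 26, 166--168.
\item Bai, Z. D. and Yao, J. (2008). Central limit theorems for eigenvalues in a spiked population model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 447--474.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 1643--1697.
\item Baik, J. and Silverstein, J. W. (2006). Eigenvalues of large sample covariance matrices of spiked population models. \emph{J. Multivariate Anal.} 97, 1382--1408.
\item Ball, K., Carlen, E. A. and Lieb, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 463--482.
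\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34; arXiv:2201.05142.
\item Davies, E. B. (1995). The functional calculus. \emph{J. London Math. Soc.} 52, 166--176.
\item Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 265--289.
\item Heiny, J. and Mikosch, T. (2018). Almost sure convergence of the largest and smallest eigenvalues of high-dimensional sample correlation matrices. \emph{Stochastic Process. Appl.} 128, 2779--2815.
\item Jiang, T. (2004). The limiting distributions of eigenvalues of sample correlation matrices. \emph{Sankhy\=a} 66, 35--48.
\item Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.
\item Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 295--327.
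\item Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163, 117--173.
\item Li, Y., Lin, Z., Liu, Y., Xie, J. and Zhao, H. (2026). Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.
\item Li, Y., Pan, G., Xie, J. and Zhou, W. (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
\item Lin, Z., Pan, G., Zhao, H. and Zhou, W. (2026). Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731.
\item Morales-Jimenez, D., Johnstone, I. M., McKay, M. R. and Yang, J. (2021). Asymptotics of eigenstructure of sample correlation matrices for high-dimensional spiked models. \emph{Statist. Sinica} 31, 571--601. Result numbers refer to arXiv:1810.10214.
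\item Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17, 1617--1642.
\item Yin, Y. and Zhou, W. (2024). Inference for spiked eigenstructure under generalized covariance and correlation models. arXiv:2408.13848.
\end{list}}

\end{document}
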